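\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\Conf{\operatorname{Conf}}

\title{The Schottky problem for totally degenerate theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a version of Novikov's conjecture for totally degenerate theta functions: they solve the KP equation nondegenerately if and only if they come from a nodal curve with rational components, one of which lies on every cycle of the dual graph. We also compute the nondegenerate Hirota scheme of every matroid polytope, and all components of the Hirota variety of a cube. This settles the weak and strong Schottky conjectures of Fevola and Mandelshtam.
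\end{abstract}

\maketitle

\section{Introduction}

The \emph{Schottky problem} asks how to recognize Jacobians among principally polarized abelian varieties. One answer comes from the Kadomtsev--Petviashvili (KP) equation. Krichever \cite{Kri77} showed that the theta function of a Jacobian solves it, and Dubrovin \cite{Dub82} that the Jacobians form an irreducible component of the locus so defined. Shiota \cite{Shi86} proved Novikov's conjecture that there are no other indecomposable solutions.

In recent years these questions have been taken to the tropical limit, where the theta function breaks up into finite exponential sums, one for each cell of a Delaunay decomposition. Agostini, Fevola, Mandelshtam, and Sturmfels \cite{AFMS23} introduced the \emph{Hirota variety} of a point configuration, which parametrizes the KP solutions supported on it. They computed it for simplices and studied further cases in small dimension. Solutions attached to degenerate curves are constructed in \cite{AFMS23,Ich23}, and for banana curves they are related to matroids in \cite{ACFM25}.

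Less is known in the converse direction. Shiota's theorem does not apply, since a degenerate solution is not known in advance to be a limit of ordinary ones. Fevola and Mandelshtam \cite{FM24} considered the $g$-dimensional cube, which corresponds to an irreducible rational curve with $g$ nodes. They conjectured that such curves account for an irreducible component of the Hirota variety (the \emph{weak Schottky problem}), and indeed for its whole nondegenerate part (the \emph{strong Schottky problem}). They verified the first conjecture by computer for $g\le 9$.

Our main result, Theorem~\ref{thm:Novikov}, is a converse for an arbitrary Delaunay decomposition. Suppose that the degenerate theta functions solve the KP equation for one choice of flows, and that the $x$-flow is nonzero on each Delaunay edge. Then they come from a nodal curve with rational components, one of which lies on every cycle of the dual graph. Every such curve occurs. The condition on the edges cannot be dropped (Example~\ref{ex:K5}), and we do not characterize the remaining nodal curves.

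For a single polytope we allow arbitrary coefficients. If it is the base polytope of a matroid, then the nondegenerate part of its Hirota scheme is a disjoint union of matroid strata, each multiplied by a configuration space of points on the line (Theorem~\ref{thm:Matroid}). The cube is one such polytope. We obtain the weak conjecture of \cite{FM24} in every genus, and the strong one when nondegeneracy means that every coordinate of the $x$-flow is nonzero (Corollary~\ref{cor:FM}).

In \S\ref{sec:Cube} we list all irreducible components for the cube. In particular, if the $x$-flow is only required to be a nonzero vector, then the strong conjecture fails for every $g\ge3$. Finally, in \S\ref{sec:Exotic} we give a nondegenerate solution which is not a Grassmannian soliton.

\section{Prelude: Hirota Varieties and Solitons}

\subsection{The setup}
Let $\cC$ be a finite subset of a lattice. Given coefficients $a\in(\CC^\times)^{\cC}$ and a homomorphism $\phi=(u,v,w)$ from the lattice to $\CC^3$, set
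\[
\tau(x,y,t)=\sum_{c\in\cC}a_c\,e^{u(c)x+v(c)y+w(c)t}.
\]
In terms of $\ell=\log\tau$, Hirota's form of the KP equation is
\begin{equation}\label{eqn:Hirota}
\ell_{xxxx}+6\,\ell_{xx}^2+3\,\ell_{yy}-4\,\ell_{xt}=0.
\end{equation}
Let $P(u,v,w)=u^4+3v^2-4uw$. After multiplication by $\tau^2$, the left hand side of \eqref{eqn:Hirota} becomes $\sum_d E_d\,e^{u(d)x+v(d)y+w(d)t}$, where
\begin{equation}\label{eqn:Ed}
E_d=\sum_{\{c,c'\}\subset\cC,\ c+c'=d}P\big(\phi(c-c')\big)\,a_ca_{c'}.
\end{equation}
Only the restriction of $\phi$ to the group $\Lambda_\cC$ generated by $\cC-\cC$ enters here.

\begin{definition}
The \emph{Hirota scheme} $\cH_\cC\subset(\CC^\times)^\cC\times\operatorname{Hom}(\Lambda_\cC,\CC^3)$ is defined by the equations $E_d=0$. Its \emph{nondegenerate part} $\cH^\circ_\cC$ is the open subscheme on which $u(c-c')\neq0$ for every edge $[c,c']$ of the convex hull of $\cC$.
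\end{definition}

These are the equations of \cite[Cor.~6]{AFMS23}. The Hirota variety of \cite{AFMS23,FM24} is the quotient of $\{\phi\ne0\}\subset\cH_\cC$ by the scaling $(u,v,w)\mapsto(su,s^2v,s^3w)$, so our dimensions exceed theirs by one. Notice that if $d/2$ lies in a face of the convex hull, then $E_d$ involves only points of that face.

\subsection{Labels}
Write $\xi(\kappa)=(\kappa,\kappa^2,\kappa^3)$. Direct expansion gives $P(\xi(p)-\xi(q))=0$. It follows that
\begin{equation}\label{eqn:Product}
P\big(\xi(p)+\xi(p')-\xi(q)-\xi(q')\big)=12\,(p-q)(p-q')(p'-q)(p'-q').
\end{equation}
Indeed, the left hand side is a quartic form divisible by the four linear factors, and $P(2,2,2)=12$.

Throughout, $\cO$ denotes a local $\CC$-algebra. Call $x=(u,v,w)\in\cO^3$ \emph{admissible} if $P(x)=0$ and $u$ is a unit. Then $x=\xi(p)-\xi(q)$ for a unique pair $(p,q)$, given by $p-q=u$ and $p+q=v/u$. We call this pair the \emph{label} of $x$.

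\begin{lemma}\label{lem:Labels}
Let $x$ and $x'$ be admissible, with labels $(p,q)$ and $(p',q')$.
\begin{enumerate}[i)]
\item If $x+x'$ is admissible, then exactly one of $q=p'$ and $p=q'$ holds.
\item If $\alpha P(x+x')+\alpha'P(x-x')=0$ with $\alpha,\alpha'$ units, then all six differences of $p,q,p',q'$ are units.
\end{enumerate}
\end{lemma}

\begin{proof}
In case i), the elements $p-q'$ and $p'-q$ have product zero by \eqref{eqn:Product}, and their sum is a unit. As $\cO$ is local, one is a unit and the other is zero.

In case ii), \eqref{eqn:Product} gives $\alpha(p-q')(p'-q)=\alpha'(p-p')(q'-q)$. Pass to the residue field. If one of the four differences vanishes, then one vanishes on each side. Each of the four combinations gives $p=q$ or $p'=q'$, which is excluded.
\end{proof}

\subsection{Solitons}
For $I\subset[n]$ put $e_I=\sum_{i\in I}e_i$ and $\Delta_I=\prod_{i<j\text{ in }I}(\kappa_j-\kappa_i)$. Let $p_I$ be the maximal minors of an $r\times n$ matrix, and set
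\begin{equation}\label{eqn:Soliton}
a_{e_I}=p_I\,\Delta_I,\qquad \phi_\kappa(c)=\sum_i c_i\,\xi(\kappa_i).
\end{equation}
The resulting $\tau$ is called a \emph{Grassmannian soliton}. It is a Wronskian by the Cauchy--Binet formula, and it is classical that it solves \eqref{eqn:Hirota}; see \cite{Kod17}. For generic $\kappa$, distinct $d$ give distinct exponentials. Hence the equations $E_d=0$ hold for \eqref{eqn:Soliton} as polynomial identities in $\kappa$ and the matrix entries.

\section{Matroid Polytopes}

Let $M$ be a matroid of rank $r$ on $[n]$, and let $\cC(M)$ consist of the points $e_I$ where $I$ is a basis. We write $a_I$ for $a_{e_I}$. Let $\cR_M$ be the subscheme of the affine cone over the Grassmannian on which $p_I$ is a unit for bases $I$, and zero for all other $I$.

\begin{proposition}\label{pro:FourPoint}
Let $\kappa_1,\dots,\kappa_n\in\cO$ have invertible differences, and let $\phi=\phi_\kappa$. Let $a_I$ be a unit for each basis $I$, and zero for all other $I$. The following are equivalent.
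\begin{enumerate}[i)]
\item $E_d=0$ for all $d$.
\item $E_d=0$ for all $d$ with exactly four odd coordinates.
\item The elements $p_I=a_I/\Delta_I$ define a point of $\cR_M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have seen that iii) implies i), so it remains to derive iii) from ii). Let $d=2e_J+e_i+e_j+e_k+e_l$, where $|J|=r-2$ and $i<j<k<l$ lie outside $J$. By \eqref{eqn:Product}, $E_d$ is a unit times
\[
p_{Jij}\,p_{Jkl}-p_{Jik}\,p_{Jjl}+p_{Jil}\,p_{Jjk}.
\]
Thus $p$ satisfies the three-term Pl\"ucker relations. That these suffice on a matroid is well known over fields (cf.\ \cite{DW91}), and we give the argument over $\cO$.

Fix a basis $I_0$. There is a matrix whose maximal minors $p'_I$ agree with $p_I$ whenever $|I\setminus I_0|\le1$. We show that $p_I=p_I'$ by induction on $\delta=|I\setminus I_0|\ge2$. Consider the sets $I'$ obtained from $I$ by exchanging two elements of $I\setminus I_0$ for two elements of $I_0\setminus I$. If some $I'$ is a basis, then a three-term relation expresses $p_Ip_{I'}$ through sets at distance $\delta-1$ from $I_0$. The same relation holds for $p'$, and $p_{I'}=p'_{I'}$ is a unit, so $p_I=p'_I$. If no $I'$ is a basis, then $p_I=0$ by the exchange axiom, and all $p'_{I'}$ vanish. Up to units, these are the $(\delta-2)$-minors of a $\delta\times\delta$ matrix with determinant $p'_I$. Hence $p'_I=0$.
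\end{proof}

If $U$ is a union of connected components of $M$, let $M^U$ be obtained by dualizing these components. Its bases are the symmetric differences $I\triangle U$. Let $\Conf_n\subset\CC^n$ be the set of points with distinct coordinates.

\begin{theorem}\label{thm:Matroid}
Let $M$ have no loops or coloops. Then there is an isomorphism of schemes
\[
\bigsqcup_U\ \Conf_n\times\cR_{M^U}\ \longrightarrow\ \cH^\circ_{\cC(M)},
\]
where $U$ runs over the unions of components having at least three elements each. It is given by $a_I=p_{I\triangle U}\Delta_{I\triangle U}$ and $\phi(e_I-e_J)=\phi_\kappa(e_{I\triangle U}-e_{J\triangle U})$.
\end{theorem}

\begin{proof}
The map $e_I\mapsto e_{I\triangle U}$ is an affine isomorphism, so the morphism is well defined. It suffices to show that it is bijective on $\cO$-points for every $\cO$, for then it is \'etale and bijective.

Let $(a,\phi)$ be an $\cO$-point of $\cH^\circ_{\cC(M)}$, and let $N$ be a component of $M$. Any two elements $i,j\in N$ lie in a common circuit. Hence $e_i-e_j$ is the vector of an edge of the base polytope, and $\phi(e_i-e_j)$ is admissible. Fix $k\in N$, and let $(p_i,q_i)$ be the label of $\phi(e_i-e_k)$ for $i\in N\setminus\{k\}$. By Lemma~\ref{lem:Labels}, exactly one of $p_i=p_j$ and $q_i=q_j$ holds for $i\ne j$. If two equivalence relations together cover all pairs, then one of them has a single class. So either all $q_i$ or all $p_i$ coincide, and therefore
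\[
\phi(e_i-e_j)=\pm\big(\xi(\kappa_i)-\xi(\kappa_j)\big),\qquad i,j\in N,
\]
with one sign for all of $N$. If $|N|\ge3$, then the sign and the $\kappa_i$ are unique. If $|N|=2$, we choose the sign $+$, and then the $\kappa_i$ are unique. Let $U$ be the union of the components with sign $-$. Replacing $M$ by $M^U$, we have $\phi=\phi_\kappa$.

Within a component the differences $\kappa_i-\kappa_j$ are units. Two edges from different components span a parallelogram face, and Lemma~\ref{lem:Labels} applies to the equation at its center. Hence all differences are units. Proposition~\ref{pro:FourPoint} now provides the unique point of $\cR_{M^U}$.
\end{proof}

\begin{example}
A simplex of dimension at least two comes from a connected matroid of rank one, and we recover the two components found in \cite{AFMS23}. More generally, for a hypersimplex of dimension at least two, $\cH^\circ_\cC$ is smooth with exactly two components.
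\end{example}

For the cube $\{0,1\}^g$, write $(u_i,v_i,w_i)=\phi(e_i)$. Its \emph{main component} is defined in \cite{FM24} as the closure of the solutions coming from irreducible rational nodal curves. It is shown there to be an irreducible variety of dimension $3g$, on which the $u_i$ are generically nonzero.

\begin{corollary}\label{cor:FM}
For every $g\ge2$, the main component is an irreducible component of the Hirota variety of $\{0,1\}^g$, and it is the closure of the locus $u_1\cdots u_g\ne0$. The Hirota scheme is smooth along this locus.
\end{corollary}

\begin{proof}
The cube is $\cC(M)$, where $M$ is a direct sum of $g$ uniform matroids of rank one on two elements. Here $\cR_M\simeq(\CC^\times)^{g+1}$. By Theorem~\ref{thm:Matroid}, the open subscheme $\cH^\circ_\cC$ is isomorphic to $\Conf_{2g}\times(\CC^\times)^{g+1}$. Its image in the Hirota variety is thus open and irreducible of dimension $3g$, so its closure is the main component.
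\end{proof}

\begin{remark}
By Mn\"ev--Sturmfels universality \cite{LV13}, every singularity defined over $\ZZ$ occurs, up to smooth factors, on some $\cR_M$. By Theorem~\ref{thm:Matroid}, the same holds for Hirota schemes. In particular, the equations \eqref{eqn:Ed} need not generate a radical ideal.
\end{remark}

\section{Totally Degenerate Jacobians}

\subsection{Delaunay cells}
Let $Q$ be a positive definite form on $\Lambda=\ZZ^g$, and let $R$ be a complex symmetric $g\times g$ matrix. Put $\beta(c,c')=\exp(c^TRc')$. A \emph{Delaunay cell} is the convex hull of the lattice points nearest to some point of $\RR^g$. As $\epsilon\to0$, suitable translates of the theta function of $R-Q/\epsilon$ converge to exponential sums supported on the Delaunay cells, with coefficients $a_c=\exp(\frac12c^TRc)$; see \cite[Thm.~3]{AFMS23}.

\begin{definition}
A homomorphism $\phi\colon\Lambda\to\CC^3$ is a \emph{nondegenerate KP flow} for $(Q,R)$ if $(a,\phi)\in\cH^\circ_\cC$ for the vertex set $\cC$ of every Delaunay cell.
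\end{definition}

We recall some facts which go back to Voronoi; see \cite{CS92}. Call $x\in\Lambda$ \emph{minimal} if it minimizes $Q$ on $x+2\Lambda$. The lattice points nearest to $d/2$ are the points $(d\pm x)/2$ with $x$ minimal in $d+2\Lambda$. They span a cell with center $d/2$, which is a face of every cell containing $d/2$. Hence the minimal vectors are exactly the differences of two vertices of a cell. Moreover, $x\ne0$ is an \emph{edge vector} if and only if $\pm x$ are the only minimal vectors in their class.

Thus $\phi$ is a nondegenerate KP flow if and only if $u$ is nonzero on all edge vectors and, for each nonzero class in $\Lambda/2\Lambda$,
\begin{equation}\label{eqn:Class}
\sum_{\pm x\text{ minimal in the class}}P(\phi(x))\,\exp\big(\tfrac14x^TRx\big)=0.
\end{equation}

\subsection{Nodal curves}
A nodal curve $X$ with rational components is given by a connected graph $\Gamma$ and a point $z_h\in\CC$ for each half-edge $h$, the points at any one vertex being distinct. We include in $X$ a length $l_e>0$ and a parameter $\gamma_e\in\CC^\times$ for each edge, which describe the smoothing of the nodes. A class $c\in H_1(\Gamma,\ZZ)$ has an outgoing flow $c_h$ along each half-edge. Write $c_ec'_e=c_hc'_h$ for either half $h$ of $e$, and for a vertex $\nu$ put
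\[
\beta_\nu(c,c')=\prod_{h\ne h'\text{ at }\nu}(z_h-z_{h'})^{c_hc'_{h'}}.
\]
The \emph{periods} of $X$ are
\begin{equation}\label{eqn:Periods}
Q_\Gamma(c,c')=\sum_e l_e\,c_ec'_e,\qquad
\beta_X(c,c')=\prod_e\gamma_e^{\,c_ec'_e}\,\prod_\nu\beta_\nu(c,c').
\end{equation}
These are the leading terms of the period matrix of a smoothing (cf.\ \cite{MD73,Ich23}), but we use only the formulas. Interchanging $c$ and $c'$ multiplies $\beta_\nu$ by $(-1)^{\sum_{h\text{ at }\nu} c_hc'_h}$, so the product of all $\beta_\nu$ is symmetric. Bridges do not affect \eqref{eqn:Periods}, and we assume that there are none.

Call a vertex $o$ a \emph{hub} if it lies on every cycle of $\Gamma$. Equivalently, $\Gamma$ arises from a disjoint union of trees by identifying all their leaves to the point $o$.

\begin{theorem}\label{thm:Novikov}
A homomorphism $\phi$ is a nondegenerate KP flow for $(Q,R)$ if and only if there are a nodal curve $X$ with a hub $o$ and an isomorphism $\Lambda\simeq H_1(\Gamma,\ZZ)$ under which
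\[
Q=Q_\Gamma,\qquad \beta=\beta_X,\qquad \phi(c)=\sum_{h\text{ at }o}c_h\,\xi(z_h).
\]
\end{theorem}

The proof occupies the rest of this section.

\subsection{Recovering the graph}
In this subsection, $\phi$ is a nondegenerate KP flow. By \eqref{eqn:Class}, $\phi(x)$ is admissible for every edge vector $x$. Let $\kappa_1,\dots,\kappa_n$ be the distinct numbers occurring in the labels. We call the vectors $e_i-e_j\in\ZZ^n$, for $i\ne j$, \emph{roots}. Recall that a lattice polygon whose only lattice points are its vertices is a triangle or a parallelogram.

\begin{lemma}\label{lem:Lift}
There is a homomorphism $\lambda\colon\Lambda\to\ZZ^n$ which sends edge vectors to roots and satisfies $\phi=\phi_\kappa\circ\lambda$. It maps every two-dimensional cell to a polygon. The two edge directions of a parallelogram cell are sent to roots with disjoint supports.
\end{lemma}

\begin{proof}
To an oriented Delaunay edge with label $(\kappa_i,\kappa_j)$ assign $e_i-e_j$. By Lemma~\ref{lem:Labels}, the boundary of a triangle receives three roots $e_i-e_j$, $e_j-e_k$, and $e_k-e_i$. The boundary of a parallelogram receives $\pm(e_i-e_j)$ and $\pm(e_k-e_l)$ with four distinct indices. In both cases the sum is zero. Since $\RR^g$ is simply connected, the sum along a path of edges from $0$ to $c$ depends only on $c$. Call it $\lambda(c)$. It is additive because the labels are invariant under translations.
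\end{proof}

\begin{lemma}\label{lem:Width}
If $x$ is minimal, then $\lambda(x)\in\{0,\pm1\}^n$.
\end{lemma}

\begin{proof}
Take a counterexample with $Q(x)$ least, say with $\lambda_1(x)\ge2$. Let $\sigma$ be the cell with center $x/2$. Its vertices are the lattice points $y$ with $Q(y)+Q(x-y)=Q(x)$. As $x$ is not an edge vector, there are vertices $y\ne0,x$. For each of them, $y$ and $x-y$ are minimal and shorter than $x$. This forces
\[
\lambda_1(y)=\lambda_1(x-y)=1,\qquad\lambda_1(x)=2.
\]
The convex hull $F$ of these vertices is symmetric about $x/2$ and lies in the hyperplane $\lambda_1=1$. Hence $\sigma$ is a bipyramid over $F$ with apices $0$ and $x$, and $\dim F\ge1$.

If $\dim F=1$, then $\sigma$ is a parallelogram whose edges at $0$ both have $\lambda_1=1$, contrary to Lemma~\ref{lem:Lift}. So $\dim F\ge2$, and all proper faces of $F$ are cells. Each vertex $y$ of $F$ is an edge vector, so $\lambda(y)=e_1-e_{j(y)}$ for some $j(y)$, and
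\[
\lambda(x)=2e_1-e_{j(y)}-e_{j(x-y)}.
\]
Thus $j$ takes at most two values. Adjacent vertices of $F$ have different values, since $\lambda$ sends their difference to a root. So there are exactly two values, and by the last formula opposite vertices have different values as well.

If $\dim F=2$, then $F$ is a parallelogram, and these two requirements contradict each other. If $\dim F\ge3$, then $\lambda$ maps a two-dimensional face of $F$ into a segment, contrary to Lemma~\ref{lem:Lift}.
\end{proof}

\begin{lemma}\label{lem:Injective}
The map $\lambda$ is injective.
\end{lemma}

\begin{proof}
For $s\ge0$ let $Q_s(x)=Q(x)+s\,|\lambda(x)|^2$. On a class modulo $2\Lambda$ the parities of the coordinates of $\lambda$ are constant. By Lemma~\ref{lem:Width}, the minimal vectors therefore also minimize $|\lambda|^2$ on their class. So $Q_s$ has the same minimal vectors as $Q$, and hence the same edge vectors.

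A shortest nonzero vector $x$ of $Q_s$ is an edge vector. Indeed, suppose that $y\ne\pm x$ lies in the same class and $Q_s(y)\le Q_s(x)$. Then $(x\pm y)/2$ are two nonzero lattice vectors whose values under $Q_s$ sum to at most $Q_s(x)$, which is impossible. If $\ker\lambda\neq0$, then for large $s$ the shortest nonzero vectors lie in $\ker\lambda$. But $\lambda$ sends edge vectors to roots.
\end{proof}

\begin{proposition}\label{pro:Graph}
There are a metric graph $\Gamma$ with a hub $o$, whose half-edges at $o$ are indexed by $[n]$, and an isomorphism $\Lambda\simeq H_1(\Gamma,\ZZ)$ under which $Q=Q_\Gamma$ and $\lambda(c)=(c_h)_{h\text{ at }o}$.
\end{proposition}

\begin{proof}
Identify $\Lambda$ with its image under $\lambda$. It is generated by roots. So there is a partition of $[n]$ into blocks of size at least two such that $\Lambda$ consists of the vectors whose coordinates sum to zero on each block. The passage from here to trees is in the spirit of \cite{HM04}.

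For $i,j$ in one block, put $d_{ij}=Q(e_i-e_j)$. On the vectors supported in that block, $Q(x)=-\sum_{i<j}d_{ij}x_ix_j$. By Lemma~\ref{lem:Width}, $\pm(e_j-e_k)$ are the only minimal vectors in their class. Comparison with $2e_i-e_j-e_k$ gives $d_{jk}<d_{ij}+d_{ik}$ for distinct $i,j,k$.

Next, let $\alpha=e_i-e_j$ and $\alpha'=e_k-e_l$ lie in $\Lambda$, with four distinct indices. By Lemma~\ref{lem:Width}, the minimal vectors in the class of $\alpha+\alpha'$ are, up to sign, among
\begin{equation}\label{eqn:Three}
x_0=\alpha-\alpha',\qquad x_1=\alpha+\alpha',\qquad x_2=e_i+e_j-e_k-e_l.
\end{equation}
None of these is an edge vector, so at least two are minimal. If $\alpha$ and $\alpha'$ belong to different blocks, then $x_2\notin\Lambda$, and so $Q(\alpha,\alpha')=0$. If they belong to the same block, we conclude that the maximum of
\[
d_{il}+d_{jk},\qquad d_{ik}+d_{jl},\qquad d_{ij}+d_{kl}
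\]
is attained at least twice.

By Buneman's theorem \cite{Bun74}, a finite metric space with this property embeds isometrically in a metric tree. For each block, take the subtree spanned by its image. As the triangle inequalities are strict, the leaves are exactly the elements of the block. Let $\Gamma$ be obtained by identifying all leaves of all these trees. The flows at $o$ identify $H_1(\Gamma,\ZZ)$ with $\Lambda$. The forms $Q$ and $Q_\Gamma$ agree on roots, and the blocks are orthogonal for both. Hence $Q=Q_\Gamma$.
\end{proof}

\subsection{Recovering the curve}
Now let $\Gamma$ be any metric graph with a hub $o$, and let $Q=Q_\Gamma$. View $\Lambda=H_1(\Gamma,\ZZ)$ inside $\ZZ^n$ through the flows at $o$, so that a root $e_i-e_j\in\Lambda$ is the path between two leaves of a tree. Place distinct points $\kappa_1,\dots,\kappa_n$ on the half-edges at $o$, and let $\phi=\phi_\kappa$.

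\begin{proposition}\label{pro:Curve}
The equations \eqref{eqn:Class} hold for all classes with exactly four odd coordinates if and only if $\beta=\beta_X$ for some choice of the parameters $\gamma_e$ and of the points at the vertices other than $o$.
\end{proposition}

\begin{proof}
Put $\rho=\beta/\beta_o$. For roots $\alpha=e_i-e_j$ and $\alpha'=e_k-e_l$ with four distinct indices, write $[ij|kl]=\rho(\alpha,\alpha')$. Since
\[
\beta_o(\alpha,\alpha')=\frac{(\kappa_i-\kappa_k)(\kappa_j-\kappa_l)}{(\kappa_i-\kappa_l)(\kappa_j-\kappa_k)},
\]
we have $[ij|kl]=[kl|ij]$. In the notation of \eqref{eqn:Three}, formula \eqref{eqn:Product} gives $P(\phi(x_1))/P(\phi(x_0))=-1/\beta_o(\alpha,\alpha')$. Hence the terms which $x_0$, $x_1$, and $x_2$ contribute to \eqref{eqn:Class}, when they are minimal, are proportional to $1$, $-[ij|kl]$, and $-[ik|jl]$.

In a class with four odd coordinates we can name the indices so that the paths $\alpha$ and $\alpha'$ share no edge. If they are disjoint in $\Gamma\setminus o$, then only $\pm x_0$ and $\pm x_1$ are minimal, and the equation reads
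\begin{equation}\label{eqn:Disjoint}
[ij|kl]=1.
\end{equation}
Otherwise the four leaves lie in distinct branches at one vertex $\nu\ne o$. Then all three vectors are minimal, and the equation reads
\begin{equation}\label{eqn:Star}
[ij|kl]+[ik|jl]=1.
\end{equation}
If $\beta=\beta_X$, then $[ij|kl]$ equals $1$ in the first case. In the second case it is the cross-ratio of the four corresponding points at $\nu$. So both equations hold.

Conversely, assume \eqref{eqn:Disjoint} and \eqref{eqn:Star}. We recover the points from their cross-ratios, as in \cite{GHP88}. Fix $\nu\ne o$. If $\nu$ has at most three branches, choose its points arbitrarily. Otherwise consider $[ij|kl]$ for leaves in four distinct branches. Replacing $i$ by a leaf $i'$ of the same branch multiplies it by $[i'i|kl]$, which is $1$ by \eqref{eqn:Disjoint}. Thus it depends only on the branches.

Name three branches $\infty$, $0$, and $1$, give them these coordinates, and put $z_i=[i1|0\infty]$ for each other branch. Then $[ij|0\infty]=z_i/z_j$, and \eqref{eqn:Star} yields
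\[
[i0|j\infty]=\frac{z_i-z_j}{z_0-z_j}.
\]
In particular, the $z_i$ are distinct. By symmetry and bimultiplicativity, each $[ij|kl]$ is the cross-ratio of $z_i,z_j,z_k,z_l$. A M\"obius transformation makes all these points finite.

With these points, $\delta=\beta/\prod_\nu\beta_\nu$ is symmetric and bimultiplicative. Moreover, $\delta(\alpha,\alpha')=1$ whenever the paths $\alpha$ and $\alpha'$ share no edge, and in particular when they lie in different trees. It remains to find the $\gamma_e$, one tree at a time.

Root the tree at a leaf $k$, and put $\alpha_i=e_i-e_k$. Let $i\wedge j$ be the last common vertex of the paths from $k$ to $i$ and to $j$. If $i\ne i'$ and $i\wedge j=i'\wedge j$, then the paths $\alpha_i-\alpha_{i'}$ and $\alpha_j$ share no edge, so $\delta(\alpha_i,\alpha_j)=\delta(\alpha_{i'},\alpha_j)$. Such moves connect any two unordered pairs with the same meet, since complete multipartite graphs are connected. Hence $\delta(\alpha_i,\alpha_j)=G(i\wedge j)$ for some function $G$ from the vertices of the tree to $\CC^\times$ with $G(k)=1$. Let $\gamma_e$ be the value of $G$ at the end of $e$ far from $k$, divided by its value at the near end. Then $\delta(c,c')=\prod_e\gamma_e^{\,c_ec'_e}$ on the basis $\alpha_i$, and so $\beta=\beta_X$.
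\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Novikov}]
The necessity follows from Lemma~\ref{lem:Lift} and Propositions~\ref{pro:Graph} and~\ref{pro:Curve}.

For the sufficiency, a class in $H_1(\Gamma,\ZZ)$ modulo $2$ is a subgraph with even degrees. Its minimal vectors for $Q_\Gamma$ are its Eulerian orientations. Hence the minimal vectors have flows $0$ or $\pm1$, and the edge vectors are the simple cycles. Each simple cycle passes through $o$, so it is a root, and $u$ does not vanish on it.

It follows that every cell is a translate of a $0/1$-polytope whose edges are roots. By \cite{GGMS87}, such a polytope is the base polytope of a matroid. Proposition~\ref{pro:Curve} gives the equations $E_d=0$ with four odd coordinates, and Proposition~\ref{pro:FourPoint} gives the rest.
\end{proof}

\begin{example}\label{ex:K5}
It does not suffice to assume that $u\ne0$. On $\Lambda=\ZZ^5/\ZZ(1,\dots,1)$ let $Q(c)=\sum_{i<j}l_{ij}(c_i-c_j)^2$ with all $l_{ij}>0$. Every minimal vector has $|c_1-c_2|\le1$. Hence $\phi(c)=(c_1-c_2)(\xi(p)-\xi(q))$ solves \eqref{eqn:Class} for every $R$. These forms have ten parameters, while metric graphs of genus four have at most nine.
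\end{example}

\section{The Cube: All Irreducible Components}\label{sec:Cube}

Let $\cC=\{0,1\}^g$. We now allow some $u_i$ to vanish. Introduce coordinates $A_S\in\CC^\times$, for $S\subset[g]$, by $a_I=\prod_{S\subset I}A_S$.

\begin{definition}
A \emph{pattern} $\pi$ is a partition of $[g]$ into a possibly empty block $B_0$ and blocks $B_j$, for $j\in J\subset[g]$, where $B_j$ contains the \emph{mark} $j$. Let $Z_\pi$ be the set of all $(a,\phi)$ of the following form. For some distinct numbers $p_j,q_j$, $j\in J$,
\[
\phi(e_j)=\xi(p_j)-\xi(q_j),\qquad
A_{jk}=\frac{(p_j-p_k)(q_j-q_k)}{(p_j-q_k)(q_j-p_k)}\qquad (j,k\in J,\ j\ne k).
\]
For $i\in B_0$ we have $\phi(e_i)=(0,0,w_i)$, and for every other unmarked $i$ we have $\phi(e_i)=0$. The coordinate $A_S$ is arbitrary if $S$ lies within one block, and all remaining $A_S$ equal $1$.
\end{definition}

\begin{theorem}\label{thm:Cube}
The irreducible components of $\cH_\cC$ are the closures of the sets $Z_\pi$ with $|B_0|\notin\{1,2\}$ and $|B_j|\ne2$ for all $j\in J$. These closures are pairwise distinct, and
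\[
\dim Z_\pi=2^{|B_0|}+|B_0|+\sum_{j\in J}\big(2^{|B_j|}+1\big).
\]
\end{theorem}

\begin{proof}
Each $Z_\pi$ is irreducible of the stated dimension. We first show that $\cH_\cC=\bigcup_\pi Z_\pi$ as sets. Let $(a,\phi)\in\cH_\cC$ and $J=\{j\mid u_j\ne0\}$. The edge equations give $P(\phi(e_i))=0$ for all $i$, so $v_i=0$ for $i\notin J$.

The equations $E_d=0$ say that $\theta=\sum_I a_Iz^I$ solves \eqref{eqn:Hirota}, where $\partial_x=\sum_i u_iz_i\,\partial/\partial z_i$, and similarly for $y$ and $t$. The derivations $\partial_x$ and $\partial_y$ vanish on the field $L=\CC(z_i\mid i\notin J)$. Hence \eqref{eqn:Hirota} is unaffected if we divide $\theta$ by a nonzero element of $L$. Write $\theta=\theta_0\sum_{I\subset J}r_Iz^I$, with $\theta_0,r_I\in L^\times$ and $r_\emptyset=1$. For $j\in J\setminus I$, the coefficient of $z^{2I}z_j$ in the bilinear equation is
\[
-4u_j\big(r_I\,\partial_tr_{Ij}-r_{Ij}\,\partial_tr_I\big).
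\]
Therefore $\partial_tr_I=0$ for all $I$, and the $r_I$ define a nondegenerate $L$-point of the Hirota scheme of $\{0,1\}^J$. By Theorem~\ref{thm:Matroid}, the labels $p_j,q_j$ are distinct, and $r_I=D_I\prod_{j\in I}r_j$. Here $D_I$ is the product of the above cross-ratios over all pairs in $I$. Thus
\[
b=\sum_{I\subset[g]}\frac{a_I}{D_{I\cap J}}\,z^I=\theta_0\prod_{j\in J}(1+r_jz_j).
\]

The polynomial $b$ has degree one in each variable, so its irreducible factors involve disjoint sets of variables. By Gauss' lemma, no irreducible factor involves two marks. Hence $b=b_0\prod_{j\in J}b_j$, where $b_j$ is the irreducible factor involving $z_j$. Let $B_0$ and $B_j$ index the variables of these factors. As no coefficient of $b$ vanishes, each factor contains all squarefree monomials in its variables.

Write $b_j=f+f'z_j$, with $f$ and $f'$ coprime. Since $r_j=f'/f$ is killed by $\partial_t$, the polynomial $f$ divides $\partial_tf$. The quotient is a constant, and it is zero because $f(0)\ne0$. Thus $w_i=0$ for $i\in B_j\setminus\{j\}$, and $(a,\phi)\in Z_\pi$. Conversely, a point of $Z_\pi$ has $r_I=D_I\prod_{j\in I}r_j$ with $\partial_tr_j=0$, and so it is a solution.

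Next we discard the excluded patterns. Suppose that $B_j=\{j,i\}$. Make $i$ a marked block of its own, with $p_i=p_j+s\epsilon$ and $q_i=p_j+\epsilon$. As $\epsilon\to0$ we have $\phi(e_i)\to0$ and $A_{ij}\to s$, while $A_{ik}\to1$ for the other marks $k$.

Suppose instead that $|B_0|\in\{1,2\}$. Make each $i\in B_0$ a marked block of its own, with $q_i=\epsilon^{-1}+s_i\epsilon^2$ and $p_i=q_i+w_i\epsilon^2/3$. Then $\phi(e_i)\to(0,0,w_i)$, and $A_{ij}\to1$ for $j\in J$. If $B_0=\{i,k\}$ and $s=3(s_i-s_k)$, then
\[
A_{ik}=\frac{s\,(s+w_i-w_k)}{(s+w_i)(s-w_k)},
\]
which is nonconstant in $s$ when $w_iw_k\ne0$. In both cases $Z_\pi\subset\overline{Z_{\pi'}}$ for a pattern $\pi'$ with more marks. So the closures listed in the theorem cover $\cH_\cC$.

Finally, let $Z_\pi\subset\overline{Z_{\pi'}}$ for two listed patterns. Call a block large if it has at least three elements. Every mark of $\pi$ is a mark of $\pi'$, since $u_i=0$ on $Z_{\pi'}$ for unmarked $i$. Every large block of $\pi$ lies in a block of $\pi'$, since on $Z_{\pi'}$ we have $A_S=1$ whenever $|S|\ge3$ and $S$ meets two blocks.

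Let $B'$ be a large block of $\pi'$, and let $i\in B'$ be unmarked. Then $i$ is unmarked in $\pi$, so it lies in a large block $B\subset B'$ of $\pi$. If $B'=B'_0$, then $B$ has no mark, so $B=B_0$. If $B'=B'_j$, then $w_i$ vanishes on $Z_\pi$, so $B$ has a mark, which must be $j$. In either case $B$ does not depend on $i$, and $B=B'$. Hence $\pi=\pi'$.
\end{proof}

\begin{example}
The number of components has the exponential generating function $(e^x-x-x^2/2)\exp(xe^x-x^2)$. For $g=2,\dots,6$ it equals $1$, $5$, $22$, $72$, and $349$. The value $5$ agrees with the computer calculation in \cite{FM24}.
\end{example}

\begin{remark}
The strong conjecture is printed in \cite{FM24} with the condition $\mathbf u\ne\mathbf 0$. If this means that every $u_i$ is nonzero, then the conjecture is Corollary~\ref{cor:FM}. If it means that some $u_i$ is nonzero, then Theorem~\ref{thm:Cube} shows that it fails for all $g\ge3$: any listed pattern with a large marked block gives a counterexample.
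\end{remark}

\section{A Solution Which Is Not a Soliton}\label{sec:Exotic}

The nondegenerate solutions in Theorems~\ref{thm:Matroid} and~\ref{thm:Novikov} are Grassmannian solitons, up to an exponential factor. This fails for general configurations.

\begin{proposition}
Let $\kappa_1,\dots,\kappa_4$ be distinct real numbers, and put $\kappa_{ij}=\kappa_i-\kappa_j$ and $\pi_j=\prod_{i\ne j}\kappa_{ji}$. Let $\cC\subset\ZZ^4$ consist of the twelve roots, and let $a_{e_i-e_j}=1/(\pi_j\kappa_{ij})$. Then $(a,\phi_\kappa)\in\cH^\circ_\cC$, but $\tau$ is not an exponential times a Grassmannian soliton.
\end{proposition}

\begin{proof}
Let $\{i,j,k,l\}=[4]$. If $d=\pm(2e_i-e_j-e_k)$, then $E_d$ has one term, and it vanishes. By \eqref{eqn:Product}, the remaining equations are
\begin{align*}
E_{e_i-e_j}&=-\frac{12}{\pi_j}\Big(\frac1{\kappa_{kl}}+\frac1{\kappa_{lk}}\Big),\qquad
E_{e_i+e_j-e_k-e_l}=\frac{12\,\kappa_{ij}}{\pi_k\pi_l}\,(\kappa_{kl}+\kappa_{lk}),\\
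E_0&=-12\sum_{i<j}\frac{\kappa_{ij}^2}{\pi_i\pi_j}.
\end{align*}
The first two vanish visibly. The third vanishes because $\sum_i\kappa_i^m/\pi_i=0$ for $m=0,1,2$. The edges of the cuboctahedron $\operatorname{Conv}(\cC)$ are roots, so the solution is nondegenerate.

Suppose that $\tau$ is an exponential times a soliton with distinct parameters $\mu_1,\dots,\mu_n$ and matroid $M$. The map $\phi_\mu$ contracts no edge of the base polytope of $M$. So each vertex of the image has a unique preimage, and its exponential does not cancel. The image is therefore a translate of the cuboctahedron $\phi_\kappa(\operatorname{Conv}\cC)$.

Consider the face lying over an edge with vector $x=\xi(\kappa_i)-\xi(\kappa_j)$. Its edges map to admissible multiples $sx$, and $P(sx)=s^2(s^2-1)\kappa_{ij}^4$ forces $s=\pm1$. By uniqueness of labels, this face is a single edge, which exchanges the parameters equal to $\kappa_i$ and $\kappa_j$. Now lift a path of edges from $e_2-e_1$ to $e_1-e_2$. The coordinate belonging to $\kappa_1$ increases by two, which is impossible in a $0/1$-polytope.
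\end{proof}

\end{document}
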